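\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,bm,geometry}
\newcommand{\gev}{\,\mathrm{GeV}}
\newcommand{\invfb}{\,\mathrm{fb}^{-1}}
\newcommand{\met}{E_T^{\mathrm{miss}}}
\newcommand{\vp}{\mathbf{p}}
\newcommand{\vq}{\mathbf{q}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vk}{\mathbf{k}}
\newcommand{\vl}{\bm{\ell}}
\newcommand{\vn}{\bm{\nu}}
\newcommand{\dist}{\mathrm{dist}}

\title{Model-independent bounds on the all-hadronic\\ counterpart of a 1-lepton excess}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
From an MSSM fit to the 2016 ATLAS 1-lepton excess, Kowalska and Sessolo predicted a companion signal in all-hadronic searches, on the evidence of six simulated spectra. We derive a lower bound on this signal for arbitrary masses, spins, decay chains and production mechanisms, provided the lepton comes from a $W$ boson. For each semileptonic signal event with $\met>E$ there are, on average, at least $0.275$ lepton-free events with $\met>E-m_W/2$. The coefficient is optimal, and no such bound exists unless the threshold is lowered. For the ATLAS DM-low bin we extend the bound to the angular cuts that all-hadronic searches impose on the jets. We also determine what remains if hadronic $\tau$ decays are vetoed: the guaranteed threshold then falls from $260\gev$ to a value between $74$ and $78\gev$. The results are analytic and hold at particle level. They bound rates, not significances, and the main one applies to any future excess of this type.
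\end{abstract}

\section{Introduction}\label{intro}

The LHC searches for top squarks have so far agreed with the Standard Model (SM). In the most favorable simplified models, the CMS combination of the 0-, 1- and 2-lepton channels excludes stop masses up to $1325\gev$ and neutralino masses up to $700\gev$~\cite{CMScomb}.

Along the way, one anomaly attracted attention. With $13.2\invfb$, the ATLAS search for one lepton, jets and $\met$ found a $3.3\,\sigma$ excess in the bin DM-low, and smaller ones in bC2x-diag and SR1~\cite{ATLAS16}. Kowalska and Sessolo~\cite{KS} fitted it in the 19-parameter MSSM. They presented six benchmark spectra, found them globally preferred to the SM, and concluded that a genuine signal would have to show up in all-hadronic searches too.

The excess did not last. With $36.1\invfb$ the largest deviation in this search was $1.6\,\sigma$~\cite{ATLAS36}, so there is no point in refining the fit. The last conclusion of Ref.~\cite{KS}, however, concerns the first cross-check of any 1-lepton anomaly, and it was established only for particular spectra. Counting branching ratios does not make it general. The neutrino that accompanies the lepton contributes to $\met$, and the same event with the $W$ decaying to quarks may have very little.

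In this paper we prove a general form of that conclusion. Let $N_1(E)$ be the expected number of signal events with $\met>E$ in which one $W$ yields an electron or muon and any other $W$ decays to quarks. Let $N_0(E)$ be the expected number with $\met>E$ and no electron or muon. Under the assumptions of Sec.~\ref{setup},
\begin{equation}\label{main}
N_0\!\left(E-\tfrac12 m_W\right)\ \ge\ c\,N_1(E),\qquad
c=\frac{\mathrm{BR}(\tau\to\text{hadrons})}{2+\mathrm{BR}(\tau\to e,\mu)}\approx0.275,
\end{equation}
and $c$ cannot be increased. The proof compares a leptonic $W$ decay with two alternatives. A decay to quarks removes the neutrino from the missing momentum. A decay to a hadronic $\tau$ adds a fraction of the charged lepton's momentum to it. Either change can remove most of the $\met$, but the $W$ mass-shell condition forbids both from lowering it by more than $m_W/2$ in the same event.

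The closest earlier work, besides Ref.~\cite{KS}, is that of Han, Nojiri, Takeuchi and Yanagida~\cite{Han}. They simulated three stop models and saw that the 0-lepton constraints on the excess are hard to avoid. Lepton counts for cascades with $W$ bosons were studied in the simplified models of Ref.~\cite{AST}. Replacing a muon by a hadronic $\tau$ is a standard way to estimate SM backgrounds~\cite{CMStau}, and so is modeling the neutrino spectrum with the lepton spectrum~\cite{Pavlunin}. The kinematic inequality we use is the one-dimensional version of the transverse mass bound~\cite{KKMP,Barr}. What we add is the complementarity of the two replacements and the bounds on yields that follow from it. We know of no earlier bound of this kind that is independent of the spectrum.

Section~\ref{setup} sets out the procedure and assumptions. Section~\ref{bound} states and derives the general bound, and Sec.~\ref{atlas} applies it to the ATLAS bins. We conclude in Sec.~\ref{sum}. Three appendices contain the proofs of optimality and of the results specific to DM-low.

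\section{Replacement procedure and assumptions}\label{setup}

We consider any signal process with the following properties.
\begin{itemize}
\item The selected electron or muon comes from a $W$ boson, directly or through a $\tau$. Each event has at most $n$ bosons that can supply it, with $n\le9$. Their production and decay factorize, as in the narrow-width approximation.
\item The $W$ and $\tau$ decay as in the SM. Fermion masses are neglected in the $W$ decay, so the $\tau^-$ is left-handed and its decay is collinear. The pion and muon masses are neglected in the $\tau$ decay.
\item Events are described at particle level. The decay of one $W$ does not alter the jets from the rest of the event, and a decay to quarks gives no neutrino. The 0- and 1-lepton selections apply the same veto to additional leptons.
\end{itemize}
The rest of the event is arbitrary. In particular, nothing is assumed about the invisible particles, initial-state radiation or spin correlations. The hard leptons of the benchmarks of Ref.~\cite{KS} are of this kind. Leptons from slepton or $Z$ decays are not.

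We take $m_W=80.4\gev$, a branching ratio $\beta=0.1086$ for each leptonic $W$ decay, and $B_q=1-3\beta$ for quarks. The $\tau$ branching ratios to $e$ or $\mu$, to hadrons, and to a single pion are $\kappa_\ell=0.352$, $\kappa_h=0.648$ and $\kappa_\pi=0.108$~\cite{PDG}. The total probability that a $W$ yields an electron or muon is $B_\ell=(2+\kappa_\ell)\beta=0.255$. We will need the relations
\begin{equation}\label{numbers}
c=\frac{\kappa_h}{2+\kappa_\ell}=\frac{\beta\kappa_h}{B_\ell},\qquad
\frac{B_q}{\beta\kappa_h}=9.58>n,\qquad
\frac{\kappa_\pi}{\kappa_\ell}=0.307>c .
\end{equation}

Label the $W$ bosons by $i$. Single out one of them and let the others decay to quarks. A \emph{configuration} $\omega$ specifies everything except the decay of $W_i$. It fixes the jets from the rest of the event, the total transverse momentum $\vq$ of the other invisible particles, and the momentum and spin density matrix of $W_i$. The model enters only through the positive measures $d\mu_i(\omega)$ that give the expected numbers of configurations.

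Bold symbols denote transverse vectors. We write $\vp$ for the missing momentum, and $\vl$ and $\vn$ for the momenta of the charged lepton and neutrino emitted by $W_i$. At fixed $\omega$, the distribution of $(\vl,\vn)$ is the same for $e$, $\mu$ and $\tau$. The possible outcomes are listed in Table~\ref{modes}, where $t\in[0,1]$ is the fraction of the $\tau$ momentum lost to neutrinos.

\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|l|}
\hline
Decay of $W_i$ & Probability & $\vp$ & Visible products\\
\hline
$e\nu,\ \mu\nu$ & $2\beta$ & $\vq+\vn$ & lepton, $\vl$\\
$\tau\nu$, $\tau\to e,\mu$ & $\beta\kappa_\ell$ & $\vq+\vn+t\vl$ & lepton, $(1-t)\vl$\\
$\tau\nu$, $\tau\to$ hadrons & $\beta\kappa_h$ & $\vq+\vn+t\vl$ & jet, $(1-t)\vl$\\
quarks & $B_q$ & $\vq$ & jets\\
\hline
\end{tabular}
\caption{The final states that share one configuration $\omega$.}
\label{modes}
\end{table}

Since the $\tau$ helicity is fixed, $t$ is independent of $\omega$, $\vl$ and $\vn$. Let $F$ be its cumulative distribution in hadronic decays. It is continuous, with $F(0)=0$ and $F(t)=1$ for $t\ge1$. For a left-handed $\tau$, the visible fraction $x=1-t$ has the densities~\cite{BHM}
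\begin{equation}\label{spectra}
f_\ell(x)=\tfrac43(1-x^3),\qquad f_\pi(x)=2(1-x)
\end{equation}
in the leptonic and single-pion modes. It follows that
\begin{equation}\label{soft}
\int_0^x(f_\pi-f_\ell)\,dx'=\tfrac13\,x(1-x)^2(2+x)\ge0 .
\end{equation}

Finally, for any transverse unit vector $\ve$,
\begin{equation}\label{proj}
(\vl\cdot\ve)\,(\vn\cdot\ve)\ \ge\ -\tfrac14 m_W^2 .
\end{equation}
To see this, let $a,b$ be the components of the two three-momenta along $\ve$, and $a_\perp,b_\perp$ the magnitudes of the remainders. By the Cauchy--Schwarz inequality, the product of the energies is at least $|ab|+a_\perp b_\perp$. The scalar product of the three-momenta is at most $ab+a_\perp b_\perp$. Hence $m_W^2\ge2(|ab|-ab)\ge-4ab$.

\section{Lower bound on the all-hadronic signal}\label{bound}

We derive the bound for a class of cuts wider than a $\met$ threshold. Let $K$ be a closed convex set of rejected values of $\vp$. It may depend on objects that do not come from the $W$ decays, such as the $b$-jets from top quarks. A $\met$ cut corresponds to a disc, and a cut on $m_T(b,\vp)$ to the inside of a parabola. Let $\mathcal J$ be any requirement on the jets that cannot be spoiled by adding jets, for example minimum numbers of jets and $b$-tags above given $p_T$ thresholds.

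For $\Delta\ge0$ we define two expected yields.
\begin{itemize}
\item $N_0$ counts events with no identified electron or muon that satisfy $\mathcal J$ and $\vp\notin K$.
\item $N_1$ counts \emph{semileptonic} events, in which one $W$ yields the lepton and the others decay to quarks, that satisfy $\mathcal J$ and $\dist(\vp,K)>\Delta$. Any further cuts and efficiencies may be included in $N_1$.
\end{itemize}
Let $N_1^{\rm all}$ be the same as $N_1$, except that the other $W$ bosons may also give hadronic $\tau$'s or unidentified leptons. Then, for every signal of the kind described in Sec.~\ref{setup},
\begin{equation}\label{general}
N_0\ \ge\ c\,F\!\left(\frac{4\Delta^2}{m_W^2}\right)N_1,\qquad
N_0\ \ge\ \frac{c}{n}\,F\!\left(\frac{4\Delta^2}{m_W^2}\right)N_1^{\rm all}.
\end{equation}
Equation~(\ref{main}) is the case where $\Delta=m_W/2$ and $K$ is the disc of radius $E-m_W/2$.

To derive Eq.~(\ref{general}), keep only the configurations whose jets satisfy $\mathcal J$. At fixed $\omega$, let $u$ be the probability that $W_i$ yields an electron or muon and $\dist(\vp,K)>\Delta$. Let $v_q$ and $v_\tau$ be the probabilities that $\vp\notin K$ and $W_i$ decays to quarks or to a hadronic $\tau$, respectively. An event in which all $W$ bosons decay to quarks arises from at most $n$ choices of $i$. An event with exactly one hadronic $\tau$ arises from one. Therefore
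\begin{equation}\label{count}
N_1\le\sum_i\int d\mu_i\,u,\qquad
N_0\ge\sum_i\int d\mu_i\left(\frac{v_q}{n}+v_\tau\right).
\end{equation}
It is enough to show that, for every $\omega$,
\begin{equation}\label{local}
\frac{v_q}{n}+v_\tau\ \ge\ c\,F_\Delta\,u,\qquad F_\Delta\equiv F(4\Delta^2/m_W^2).
\end{equation}
There are three cases. In the last two we also fix $(\vl,\vn)$, and write $\vp_0=\vq+\vn$ and $d=\dist(\vp_0,K)$.\medskip

$\bullet$ \emph{The other invisible particles pass the cut: $\vq\notin K$.}
Every decay to quarks is accepted, so $v_q=B_q$. Since $u\le B_\ell$, Eq.~(\ref{numbers}) gives $v_q/n\ge\beta\kappa_h=cB_\ell\ge c\,u$.\medskip

$\bullet$ \emph{The neutrino is needed: $\vq\in K$ and $d>\Delta$.}
Let $\vk$ be the point of $K$ nearest to $\vp_0$, and let $\ve=(\vp_0-\vk)/d$. By convexity, $(\mathbf z-\vk)\cdot\ve\le0$ for all $\mathbf z\in K$. Taking $\mathbf z=\vq$ gives $\vn\cdot\ve\ge d$, and Eq.~(\ref{proj}) then gives $\vl\cdot\ve\ge-m_W^2/(4d)$. For all $t\le4\Delta^2/m_W^2$ we have
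\begin{equation}
(\vp_0+t\vl-\vk)\cdot\ve\ \ge\ d-\frac{t\,m_W^2}{4d}\ \ge\ d-\frac{\Delta^2}{d}\ >\ 0,
\end{equation}
so that $\vp_0+t\vl\notin K$. This decay direction thus contributes at least $\beta\kappa_hF_\Delta$ to $v_\tau$ and at most $B_\ell$ to $u$. The ratio is at least $cF_\Delta$.\medskip

$\bullet$ \emph{The $\tau$ decay is needed: $\vq\in K$ and $d\le\Delta$.}
Direct electrons and muons fail, and only $\tau\to e,\mu$ contributes to $u$. The function $\dist(\vp_0+t\vl,K)$ is convex in $t$ and is at most $\Delta$ at $t=0$. The values of $t$ for which it exceeds $\Delta$ are therefore given by $x=1-t<x_0$, for some $x_0\in[0,1]$. Decays $\tau\to\pi\nu$ with $x<x_0$ have $\vp\notin K$. By Eq.~(\ref{soft}), this range of $x$ is at least as probable for the pion as for the lepton. The contribution to $v_\tau$ is thus at least $\kappa_\pi/\kappa_\ell>c$ times the contribution to $u$.\medskip

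Averaging the last two cases over $(\vl,\vn)$ proves Eq.~(\ref{local}), and with it the first inequality in Eq.~(\ref{general}). For the second, enlarge $d\mu_i$ to include all decays of the other $W$ bosons that leave no identified lepton. At fixed $i$ no event is counted twice, so
$N_0\ge\int d\mu_i\,(v_q+v_\tau)\ge cF_\Delta\int d\mu_i\,u$.
Summing over $i$ completes the derivation.

Neither the coefficient nor the shift in threshold is an artifact of the method. Let $C(\Delta)$ be the largest constant such that $N_0(E-\Delta)\ge C(\Delta)N_1(E)$ for all signals and all $E>\Delta$. With the examples of Appendix~\ref{opt} we obtain
\begin{align}
&C(\Delta)=c &&\text{for }\Delta\ge m_W/2,\label{sharp1}\\
&c\,F\!\left(\frac{4\Delta^2}{m_W^2}\right)\le C(\Delta)\le\kappa_h\,F\!\left(\frac{16\Delta^2}{m_W^2}\right) &&\text{for }0<\Delta<m_W/4 .\label{sharp2}
\end{align}
As $C$ is nondecreasing, $C(0)=0$. There is thus no universal bound at equal thresholds, and a fixed fraction can be guaranteed only with a shift of order $m_W$. Optimality refers here to all signals allowed by Sec.~\ref{setup}. Narrower classes of models, or tighter 1-lepton cuts, may admit larger coefficients.

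Some of the assumptions can be relaxed. The derivation uses only the total rate of the decays to quarks, so QCD corrections to their distributions are irrelevant. Neutrinos from charm affect roughly a tenth of these decays, and discarding them only changes the condition on $n$ to $n\le8$. Mismeasurement of the rest of the event can be absorbed in $\vq$. Finally, $m_W$ enters only through Eq.~(\ref{proj}). The bound therefore also covers virtual bosons of mass below $m_W$ and well above $m_\tau$, as in compressed spectra.

\section{Application to the ATLAS bins}\label{atlas}

In Table~\ref{floors} we apply Eq.~(\ref{general}) to the three bins that showed an excess. Every explanation covered by Sec.~\ref{setup} must produce at least these lepton-free yields, with the same minimum numbers of jets and $b$-tags. For DM-low the guaranteed threshold lies above $250\gev$, a common preselection cut in all-hadronic stop searches~\cite{ATLAS0l}.

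\begin{table}[t]
\centering
\begin{tabular}{|c|c|c||c|c|c|}
\hline
Bin & $\met$ cut & Signal & 0-lepton cut & Minimum (a) & Minimum (b)\\
\hline
SR1 & 260 & 13.2 & 219.8 & 3.6 & 1.8\\
bC2x-diag & 230 & 15.2 & 189.8 & 4.1 & 2.0\\
DM-low & 300 & 18.1 & 259.8 & 4.9 & 2.4\\
\hline
\end{tabular}
\caption{Minimum lepton-free yields in $13.2\invfb$, for the best-fit signals of Ref.~\cite{KS}. The cuts, in GeV, are those of Ref.~\cite{ATLAS16} as tabulated in Ref.~\cite{Han}. Column (a) is for a semileptonic signal. Column (b) is for $n=2$ with no restriction on the decay of the second $W$. The bins overlap, so the rows cannot be added.}
\label{floors}
\end{table}

The first case of the derivation shows when the actual ratio must be larger. Events for which $|\vq|$ alone exceeds the 0-lepton threshold count with the coefficient $B_q/(nB_\ell)$, which is $1.3$ for $n=2$. This is the regime one expects when neutralinos supply most of the $\met$. For orientation, the simulated yields of the six benchmarks of Ref.~\cite{KS}, summed over the SRB bins of Ref.~\cite{ATLAS0l}, are between $0.9$ and $1.9$ times their DM-low yields. The selections differ, so this comparison is not a test of the bound.

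Real all-hadronic searches apply two further kinds of cut, which we now treat for DM-low. We use the following requirements of that bin~\cite{ATLAS16}: at least one $b$-tag, four jets with $p_T>60,60,40,25\gev$, and
\begin{equation}\label{cuts}
|\vp|>300\gev,\quad m_T>120\gev,\quad
\Delta\phi(\vp,\text{lepton})>0.8,\quad \Delta\phi(\vp,j_{1,\dots,4})>1.4 .
\end{equation}
Its other cuts can only lower the 1-lepton yield.\medskip

$\bullet$ \emph{Angular separation from the jets.}
Multijet backgrounds are suppressed by requiring that $\vp$ point away from the leading jets. This is a concern here, because each replacement rotates $\vp$ and creates new jets. Let $N_0(T,\delta)$ count lepton-free events with the above jet and $b$-tag multiplicities, $|\vp|>T$, and $\Delta\phi(\vp,j)>\delta$ for the three leading jets. Treating the decay to quarks at lowest order, we show in Appendix~\ref{ang} that
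\begin{equation}\label{angular}
N_0(T,\delta)\ \ge\ \frac{\kappa_h}{2}\int dN_1^{\rm dir}\;F\!\left(\frac{0.84\,|\vp|}{|\vl|}\right)
\end{equation}
for $(T,\delta)=(250\gev,\,0.37)$ and for $(245\gev,\,0.40)$. The integral runs over semileptonic DM-low events with a direct electron or muon. The weight equals one for every lepton softer than $252\gev$. Each such event therefore implies $0.32$ events that also pass the angular cut.\medskip

$\bullet$ \emph{Veto on hadronic $\tau$ decays.}
Dedicated stop searches reject some $\tau$ candidates~\cite{CMScomb}. To see what is at stake, suppose the veto is perfect. Let $N_0^{q}(T)$ count events with $|\vp|>T$ in which all $W$ bosons decay to quarks. We show in Appendix~\ref{veto} that the semileptonic DM-low yield satisfies
\begin{equation}\label{quark}
N_0^{q}(74\gev)\ \ge\ \frac{B_q}{nB_\ell}\,N_1\ \ge\ \frac{2.6}{n}\,N_1 .
\end{equation}
We also exhibit a configuration that passes the cuts~(\ref{cuts}) with positive probability and has $N_0^q(78\gev)=0$. For these cuts, the highest threshold that decays to quarks can guarantee thus lies between $74$ and $78\gev$. This is far below the $\met$ triggers. A cross-check that is meant to be model independent should therefore keep hadronic $\tau$'s.

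\section{Summary and conclusions}\label{sum}

We have turned the prediction of Ref.~\cite{KS}, that the ATLAS 1-lepton excess would have an all-hadronic counterpart, into an inequality. It holds for every spectrum in which the lepton comes from one of at most nine $W$ bosons. The lepton-free yield above $E-m_W/2$ is at least $0.275$ times the semileptonic yield above $E$, and this coefficient is optimal. Read in the other direction, an upper limit on the former, obtained without a $\tau$ veto, limits the latter in all such models at once, with no parameter scan.

We have also identified where the prediction stops being general. It fails if the two channels use the same $\met$ threshold. For DM-low it survives angular cuts on the jets, but with a perfect $\tau$ veto nothing is guaranteed at $\met$ values that can be triggered on.

The bounds do not include the detector response to the replaced decay products, and they do not cover leptons from sleptons. They concern rates only. Whether the companion signal is statistically significant depends on the backgrounds and on further cuts, such as top tagging, and must still be studied model by model.

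\appendix

\section{Optimality of the general bound}\label{opt}

We use a single unpolarized $W$ and ideal lepton identification. The lower bounds in Eqs.~(\ref{sharp1}) and~(\ref{sharp2}) follow from Eq.~(\ref{general}), so only the upper bounds are needed.

For the first, take $\vq=0$ and let the transverse momentum of the $W$ tend to infinity. Decays to quarks have no $\met$, so $N_0\le\beta\kappa_h$ per event. The neutrino exceeds any fixed threshold with probability tending to one, so $N_1\to B_\ell$. Hence $C(\Delta)\le c$ for all $\Delta$. With two such bosons, as in the decay of a very heavy resonance to $t\bar t$, the limiting ratio is at most $c\,[1+\beta\kappa_h/(2B_q)]<0.29$. The coefficient is therefore nearly optimal for $n=2$ as well.

For the second, let $0<\Delta<m_W/4$ and $\vq=(E-\Delta)\,\ve$. Decays to quarks then fail the cut $|\vp|>E-\Delta$. Boost the $W$ along $-\ve$, so that $\nu_e\equiv\vn\cdot\ve$ is uniform on $[-a_-,a_+]$, where $a_+a_-=m_W^2/4$. Momentum conservation gives $\vl\cdot\ve=a_+-a_--\nu_e$. Choose the boost such that $a_+=2\Delta$, which implies $a_->a_+$.

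Now let $E\to\infty$, so that $|\vq+\mathbf w|-|\vq|\to\mathbf w\cdot\ve$ for bounded $\mathbf w$. A direct lepton passes if $\nu_e>\Delta$, so
\begin{equation}
N_1\ge\frac{2\beta\Delta}{a_++a_-}.
\end{equation}
A hadronic $\tau$ passes if $(1-t)\nu_e>t(a_--a_+)$. This requires $\nu_e>0$ and
\[
t<\frac{\nu_e}{a_--a_++\nu_e}\le\frac{a_+}{a_-}=\frac{16\Delta^2}{m_W^2}.
\]
Thus
\begin{equation}
N_0\le\beta\kappa_h\,\frac{2\Delta}{a_++a_-}\,F\!\left(\frac{16\Delta^2}{m_W^2}\right),
\end{equation}
and the ratio gives Eq.~(\ref{sharp2}).

\section{Derivation of the bound with angular cuts}\label{ang}

Set $E=300\gev$, $\alpha=1.4-\delta$ and $s=E\sin\alpha$. The two choices of $(T,\delta)$ give $s=257.2\gev$ and $s=252.4\gev$. Both satisfy
\begin{equation}\label{cond}
\sin\alpha>0.84,\quad E-T\ge50\gev,\quad s>T,\quad 4s(s-T)>m_W^2,\quad
\delta\le0.4<\pi-2\alpha .
\end{equation}
Fix a DM-low event with a direct lepton, so that $\vp=\vq+\vn$, and let $t_*=\min(1,\,0.84|\vp|/|\vl|)$. Any missing momentum within an angle $\alpha$ of $\vp$ is more than $\delta$ away from the four original leading jets.\medskip

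$\bullet$ \emph{Suppose that $|\vp+t\vl|>T$ for all $t\le t_*$.}
We use the hadronic $\tau$ decays with $t\le t_*$. Since $|t\vl|<|\vp|\sin\alpha$, the vector $\vp+t\vl$ is within $\alpha$ of $\vp$. The sum of two vectors makes the larger angle with the shorter one. The angle between $\vp+t\vl$ and the $\tau$-jet is therefore at least $\Delta\phi(\vp,\vl)/2>0.4$. All these decays pass.\medskip

$\bullet$ \emph{Suppose that $|\vp+t\vl|\le T$ for some $t\le t_*$.}
We use the decay to quarks with momenta $\vl$ and $\vn$, which has missing momentum $\vq$. For any unit vector $\ve$ with $\vp\cdot\ve>T$, the supposition and Eq.~(\ref{proj}) give
\begin{equation}\label{dir}
-\vl\cdot\ve\ \ge\ \vp\cdot\ve-T,\qquad
\vn\cdot\ve\ \le\ \frac{m_W^2}{4(\vp\cdot\ve-T)} .
\end{equation}
First take $\ve=\hat\vp\equiv\vp/|\vp|$. Then $\vn\cdot\hat\vp\le m_W^2/(200\gev)<32.4\gev$, so $|\vq|>267\gev>T$.

Next take the two inward normals $\ve_\pm$ of the wedge of half-angle $\alpha$ around $\vp$. They satisfy $\vp\cdot\ve_\pm=|\vp|\sin\alpha>s$. Equations~(\ref{cond}) and~(\ref{dir}) give
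\begin{equation}
-\vl\cdot\ve_\pm>0,\qquad \vq\cdot\ve_\pm>s-\frac{m_W^2}{4(s-T)}>0 .
\end{equation}
Both $\vq$ and $-\vl$ thus lie inside the wedge. It follows that $\vq$ is more than $\delta$ away from the original leading jets, and more than $\pi-2\alpha>\delta$ away from the new jet $\vl$.

It remains to consider the new jet $\vn$. If it is within $\delta$ of $\vq$, it is also within $\delta$ of $\vp=\vq+\vn$. In that case $|\vn|\le32.4\gev/\cos\delta<36\gev$. The event already has three jets above $40\gev$, so this jet is not among the leading three. The event passes.\medskip

At lowest order the decay to quarks has the same angular distribution as the leptonic decay, with the down-type quark in place of the charged lepton. Each 1-lepton weight $2\beta$ is therefore matched by a weight $\beta\kappa_hF(t_*)$ in the first case. In the second case, counting as in Eq.~(\ref{count}), it is matched by $B_q/n\ge\beta\kappa_h$. Integration gives Eq.~(\ref{angular}).

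Events whose lepton comes from a $\tau$ obey a separate bound. Replacing the lepton by a pion with the same $x$ leaves all momenta unchanged, and Eq.~(\ref{spectra}) gives $f_\pi/f_\ell=3/[2(1+x+x^2)]\ge1/2$. Hence $N_0(T,\delta)$ is also at least $\kappa_\pi/(2\kappa_\ell)>0.15$ times their number.

\section{Threshold for decays to quarks}\label{veto}

Consider a DM-low event with a direct lepton, and write $\phi=\Delta\phi(\vp,\vl)$, $\sigma=\sin(\phi/2)$ and $r=m_W/(120\gev)=0.67$. The $m_T$ cut reads $4|\vl||\vp|\sigma^2>m_W^2/r^2$. Let $\ve$ make an angle $\pi/2+\eta$ with $\vl$, on the same side as $\vp$, with $0<\eta\le\pi/2$. Then $\vl\cdot\ve=-|\vl|\sin\eta$ and $\vp\cdot\ve=|\vp|\sin(\phi-\eta)$. Equation~(\ref{proj}) gives $\vn\cdot\ve\le m_W^2/(4|\vl|\sin\eta)$, and hence
\begin{equation}\label{qmin}
|\vq|\ \ge\ (\vp-\vn)\cdot\ve\ >\ |\vp|\left[\sin(\phi-\eta)-\frac{r^2\sigma^2}{\sin\eta}\right].
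\end{equation}
The same inequality holds if the lepton comes from a $\tau$. The $\tau$ is parallel to the lepton and harder, which tightens the bound on $\vn\cdot\ve$, and the additional neutrinos have a negative component along $\ve$.

For $\phi\ge\pi/2$, choose $\eta=\phi/2$. This gives $|\vq|>|\vp|\,\sigma(1-r^2)>116\gev$. For $0.8<\phi<\pi/2$, choose $\sin\eta=r\sigma$. This gives
\begin{equation}
|\vq|>|\vp|\,\frac{(1-r^2)\sin\phi}{\sqrt{1-r^2\sigma^2}+r\cos(\phi/2)} .
\end{equation}
The right-hand side increases with $\phi$ and $|\vp|$, and equals $74.9\gev$ at $\phi=0.8$ and $|\vp|=300\gev$. Every configuration that contributes to DM-low therefore has $|\vq|>74\gev$, and all its decays to quarks pass that threshold. Counting as in Eq.~(\ref{count}) yields Eq.~(\ref{quark}).

For the converse take, in GeV,
\begin{equation}
\vl=(80,\,0),\qquad \vn=(232,\,142),\qquad \vq=(-23,\,74).
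\end{equation}
The lepton and neutrino have transverse mass $80.0\gev<m_W$, so a suitable rapidity difference puts them on the $W$ mass shell. The event has $\vp=(209,216)\gev$, and thus $|\vp|=300.6\gev$, $\phi=0.802$ and $m_T=121\gev$. The hadronic recoil $-(\vl+\vp)$ has magnitude $361\gev$ and lies at an angle $2.98$ from $\vp$. It can be shared among four jets that satisfy the jet cuts.

All the inequalities in Eq.~(\ref{cuts}) are strict, so an open set of decay directions passes. For an unpolarized $W$ this set has positive probability. Every decay to quarks in this configuration, however, has $|\vp|=|\vq|=77.5\gev$, so $N_0^q(78\gev)=0$.

\end{document}
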